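# Continuous phase transition of the spin $S$ Ising model on directed and undirected Erdős–Rényi random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Ising ferromagnet on Erdős–Rényi (ER) graphs with mean degree $z$. On *undirected* graphs we prove, for every spin $S$ and every $z>1$, that the transition is continuous and obeys the Landau equation of state. This gives the exponents $\beta=1/2$, $\delta=3$ and $\gamma=\gamma'=1$, the susceptibility amplitude ratio 2, and a finite jump of the specific heat. Neither the magnetization nor the energy jumps at any temperature. On *directed* graphs with $S=1/2$ and $1$ we find the exact degree above which order exists, and we prove the same equation of state. In particular, the first-order transition reported for $S=1$ with $z=4$ and $9$ does not occur on either kind of graph.

## Introduction

Lima and Sumour [1] simulated Ising spins on directed and undirected ER graphs. They observed mean-field behavior for $S=1/2$. For $S=1$ they inferred a first-order transition from the magnetization curves and the energetic Binder cumulant.

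For $S=1/2$ on *undirected* graphs much has been proved. Dembo and Montanari [2] established the cavity solution. Dommers, Giardinà and van der Hofstad [3] obtained $z\tanh\beta_c=1$, three critical exponents and the bound $\gamma'\ge1$. Prodromidis and Sly [4] studied the distribution of the critical magnetization. For $S=1/2$ the cavity field is a number, and it vanishes in the paramagnetic phase. For $S\ge1$ it is a vector whose even (quadrupolar) part is random and nonzero at all temperatures. Three-state models on ER graphs have been treated by the replica method [5], but we know of no rigorous determination of their critical behavior.

On *directed* graphs, Derrida, Gardner and Zippelius [6] observed that the inputs of a spin are independent at finite times. Mimura and Coolen [7] solved the parallel dynamics of two-state spins. Lipowski et al. [8] wrote down the heat-bath equation for $S=1/2$, which they regarded as an approximation, and found numerically that order needs $z\gtrsim1.9$.

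In this work we determine the order of the transition and the critical behavior for $S=1$ on directed graphs and for all $S\ge1$ on undirected graphs. The proofs also cover $S=1/2$. The main step is a bifurcation analysis of the cavity equation around its random even solution.

## Model and Method: Ising model on ER graphs

The spins take values in $\Omega=\{-1,-1+1/S,\dots,1\}$. Thus $\sigma=\pm1$ for $S=1/2$ and $\sigma=0,\pm1$ for $S=1$. From now on $\beta=J/k_BT>0$, and $B\ge0$ is the field in units of $k_BT$.

In the *directed* graph each arc $j\to i$ is present independently with probability $z/N$. All spins start at $+1$. Each site is updated at rate one and takes the value $s$ with probability proportional to $\exp[s(\beta\sum_{j\to i}\sigma_j+B)]$. We define $M(\beta,B)$ as the limit of $N^{-1}\sum_i\sigma_i$ when first $N$ and then time tend to infinity.

In the *undirected* graph each edge is present independently with probability $z/N$. The Gibbs weight is $\exp(\beta\sum_{ij}\sigma_i\sigma_j+B\sum_i\sigma_i)$, with partition function $\mathcal Z_N$. Writing $\mathbb E$ for the average over graphs, we set, for $B>0$,
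$$M=\lim_N \frac1N\,\mathbb E\sum_i\langle\sigma_i\rangle,\qquad \mathcal E=\lim_N \frac1N\,\mathbb E\sum_{ij}\langle\sigma_i\sigma_j\rangle ,$$
where the second sum runs over edges. So $-\mathcal E$ is the energy per spin. At $B=0$ both quantities are defined as limits $B\downarrow0$.

We use three inequalities for nonnegative couplings and fields. Griffiths' representation of a spin $S$ by ferromagnetically coupled two-state spins [9] makes them valid for all $S$.

- *Griffiths* [9]: products of spins have nonnegative means and nonnegative covariances.
- *GHS* [10]: third cumulants satisfy $u_3(i,j,k)\le0$.
- *Lebowitz* [11]: in zero field, fourth cumulants satisfy $u_4(i,j,k,l)\le0$.

We also use the FKG inequality.

## Results and Discussion

Let $t=\beta-\beta_c$, and let $\chi$ be the right derivative of $M$ in $B$ at $B=0$. In both models we find constants $a,b>0$ such that
$$B=bM^3-atM+o(M^3+|t|M)\qquad\text{as }(t,B)\to(0,0),\tag{1}$$
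and
$$M(\beta,0)\sim\sqrt{\frac{at}{b}}\ \ (t\downarrow0),\qquad M(\beta_c,B)\sim\Big(\frac Bb\Big)^{1/3},\qquad \chi\sim\begin{cases}1/(a|t|),&t\uparrow0,\\ 1/(2at),&t\downarrow0.\end{cases}\tag{2}$$

### Spin 1/2 and spin 1 on directed graphs

Put $c_{1/2}=0$ and $c_1=1/3$. With $I_k$ the modified Bessel functions, let $x_*$ be the positive root of
$$e^{-x}\big[x(I_0(x)+I_1(x))+c_SI_0(x)\big]=1,$$
and set $z_S=x_*/[1-c_Se^{-x_*}I_0(x_*)]$. This gives $z_{1/2}\approx1.85$ and $z_1\approx1.70$.

**Theorem 1.** *Let $S=1/2$ or $1$. If $z\le z_S$, then $M(\beta,0)=0$ for all $\beta$. If $z>z_S$, there is $\beta_c\in(0,\infty)$ such that $M(\beta,0)>0$ exactly when $\beta>\beta_c$. In that case $M(\beta,0)$ is continuous in $\beta$, and (1) and (2) hold.*

*Proof.* Let $f(u)$ and $g(u)$ be the means of $\sigma$ and $\sigma^2$ under the weight $e^{u\sigma}$. For $S=1/2$ we have $f=\tanh$ and $g=1$. For $S=1$,
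$$f=\frac{2\sinh u}{1+2\cosh u},\quad g=\frac{2\cosh u}{1+2\cosh u},\quad f'=\frac{4+2\cosh u}{(1+2\cosh u)^2},\quad g'=\frac{2\sinh u}{(1+2\cosh u)^2}.$$
In both cases $f$ is odd, $g$ is even, $|f|<g$ and $2/3\le g\le1$. On $u\ge0$, $f$ is strictly concave and $0\le g'<f'$.

*The limit equation.* To find a spin at time $\tau$, go back to its last update, query its in-neighbors at that time, and repeat. The mean number of queries is at most $e^{z\tau}$. So with probability tending to one the explored set is a tree, and the explored sets of two given sites are disjoint. Hence the empirical law of the spins converges in probability, and the inputs of an update are independent, as in [6].

Let $x$ and $y$ be $z$ times the limiting means of $\sigma^2$ and $\sigma$. Let $H$ be the difference of independent Poisson variables with means $(x+y)/2$ and $(x-y)/2$, and let $\pi$ be its law. Then
$$\dot x=zG-x,\quad \dot y=zF-y,\qquad F=\mathbb Ef(\beta H+B),\quad G=\mathbb Eg(\beta H+B).\tag{3}$$
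This flow preserves the stochastic order of spin laws. Started from all spins up, it therefore decreases to the largest fixed point.

*Fixed points at $B=0$.* Put $Dk(h)=\frac12[k(h+1)-k(h-1)]$ and $D_2k(h)=k(h+1)-2k(h)+k(h-1)$. Then
$$\partial_y\mathbb Ek(H)=\mathbb E\,Dk(H),\qquad \partial_x\mathbb Ek(H)=\tfrac12\mathbb E\,D_2k(H).$$
We regard $f$ and $g$ as the functions $h\mapsto f(\beta h)$ and $h\mapsto g(\beta h)$ when applying these operators. The functions $D_2f$, $D^2f$ and $Dg$ are odd. For $h>0$ the first two are negative and the third is nonnegative. If $y>0$, then $\pi(h)>\pi(-h)$ for $h>0$, so
$$F_x<0,\qquad F_{yy}<0,\qquad G_y\ge0.\tag{4}$$

The second difference of a Poisson law of mean $\nu$ has $\ell^1$ norm at most $\sqrt2/\nu$. This follows from Cauchy–Schwarz, because $1-2k/\nu+k(k-1)/\nu^2$ has second moment $2/\nu^2$. For $x\ge2z/3$ and $y\ge0$, the bound $|g-5/6|\le1/6$ then gives
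$$z|G_x|\le \frac z{12}\,\|D_2\pi\|_1\le\frac z{12}\cdot\frac{2\sqrt2}{x}\le\frac{\sqrt2}4 .$$
So for $0\le y\le z$ the equation $x=\max\{y,zG(x,y)\}$ has a unique solution $x(y)\in[\max(y,2z/3),z]$. It is continuous and nondecreasing in $y$.

Since $F<G$, the fixed points with $y>0$ are exactly the roots of $zF(x(y),y)/y=1$. By (4) the left side is strictly decreasing, and it is less than 1 at $y=z$. Thus a root exists if and only if
$$\Lambda:=zF_y(x(0),0)>1.$$
The root is unique and continuous in $\beta$, and it tends to zero as $\Lambda\downarrow1$.

*The critical point.* At $y=0$ we have $\pi(h)=e^{-x}I_{|h|}(x)$, and the Poisson identity gives
$$\mathbb E[Hk(H)]=x\,\mathbb E\,Dk(H).\tag{5}$$
Therefore $\Lambda-1=\Psi/G$, where
$$\Psi=\mathbb E\,[Hf(\beta H)-g(\beta H)]\qquad\text{at }(x,y)=(x(0),0).$$
Since $0\le g'<f'$, the integrand increases with $|H|$, and its $\beta$-derivative is positive when $H\ne0$. Since $\pi(h)$ decreases with $|h|$, the mean of an even function that increases with $|h|$ is increasing in $x$. Also, $x(0)$ is nondecreasing in $\beta$ and increasing in $z$. Hence $d\Psi/d\beta>0$.

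At $\beta=0$ we have $\Psi<0$. At $\beta=\infty$, (5) gives
$$\Psi=e^{-x}[x(I_0+I_1)+c_SI_0]-1,\qquad x=z(1-c_Se^{-x}I_0).$$
This is increasing in $x$, and it is positive exactly when $z>z_S$. In that case $\beta_c$ is the unique zero of $\Psi$.

*The equation of state.* At $(\beta_c,0)$ the only fixed point has $y=0$, so nearby fixed points have small $y$. Solve $x=zG$ for $x$. Then $\Theta(y,\beta,B)=zF-y$ is smooth and odd in $(y,B)$. At the critical point,
$$\Theta_B>0,\qquad\Theta_y=0,\qquad\Theta_{y\beta}=\Lambda'(\beta_c)>0,\qquad\Theta_{yyy}=z(F_{yyy}+3F_{xy}x_{yy}).$$
By (5), $F_{yyy}=\mathbb E[HD^2f]/x<0$ and $F_{xy}=\mathbb E[HD_2f]/(2x)<0$. Moreover $x_{yy}\ge0$, because $x(y)$ is even and nondecreasing for $y\ge0$. So $\Theta_{yyy}<0$. Solving $\Theta=0$ for $B$ gives a smooth odd function of $M=y/z$ with the expansion (1), and (2) follows. ∎

### Spin $S$ on undirected graphs

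Let $\lambda(\beta)$ be the zero-field correlation $\langle\sigma\sigma'\rangle$ on an isolated edge. For $S=1$ it is $4\sinh\beta/(5+4\cosh\beta)$.

**Theorem 2.** *For every $S$ and every $z>1$ there is $\beta_c\in(0,\infty)$, with $z\lambda(\beta_c)\le1\le z\tanh\beta_c$, such that the following hold.*

1. *$M(\beta,0)>0$ exactly when $\beta>\beta_c$. Both $M(\beta,0)$ and $\mathcal E(\beta,0)$ are continuous on $(0,\infty)$.*
2. *Relations (1) and (2) hold.*
3. *There is a finite $c_0$ such that the difference quotients of $\mathcal E(\cdot,0)$ tend to $c_0$ when both points approach $\beta_c$ from below, and to $c_0+a^2/(2b)$ when both approach from above. So the specific heat jumps by $\beta_c^2a^2/(2b)$.*
4. *Let $e_N$ be the energy per spin, $B=0$ and $\beta_N\to\beta\in(0,\infty)$. Then the Binder cumulant $1-\langle e_N^4\rangle/(3\langle e_N^2\rangle^2)$ tends to $2/3$ in probability.*

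The proof takes six steps. The positive constants $c,C$ are uniform for $\beta$ in compact subsets of $(0,\infty)$ and $B\le1$.

#### Step 1. The cavity equation

Let $V$ be the space of functions on $\Omega$ modulo constants, with norm $|y|=\max y-\min y$. Let $K\subset V$ be the cone of nondecreasing functions, and write $y\le y'$ if $y'-y\in K$. This order compares increments one by one, so $V$ is a lattice. On $K$ the norm is the linear function $y(1)-y(-1)$.

Put $\iota(s)=s$. For $x\in V$ let $\mu_x(s)\propto e^{x(s)}$, and define
$$\phi(x)(s)=\log\mu_x(e^{\beta s\sigma}),\qquad (P_xy)(s)=\mu_{x+\beta s\iota}(y).$$
Then $P_x$ is the derivative of $\phi$ at $x$. The map $\phi$ commutes with the reflection $s\mapsto-s$. It is bounded uniformly in $x$, and so is each of its derivatives in $(\beta,x)$.

**Lemma 1.** *There are $\theta,\kappa<1$ with the following properties.*

(a) *$|P_xy|\le\theta|y|$.*

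(b) *For $y\in K$, $\;c\,\mathrm{Cov}_{\mu_x}(\sigma,y)\,\iota\le P_xy\le C\,\mathrm{Cov}_{\mu_x}(\sigma,y)\,\iota$. In particular $P_xy\ge c|P_xy|\,\iota$.*

(c) *If $A=P_{x_1}\cdots P_{x_n}$, then $|Ay|\le C|A\iota||y|$. If $y$ and all $x_i$ are even, then $|Ay|\le C\kappa^n|A\iota||y|$.*

*Proof.* The ratio $\mu_{x+\beta s\iota}/\mu_x$ lies in $[e^{-2\beta},e^{2\beta}]$, which gives (a). The $s$-derivative of $P_xy$ is $\beta\,\mathrm{Cov}_{\mu_{x+\beta s\iota}}(\sigma,y)$. Writing this covariance as a sum of nonnegative terms over pairs of spin values gives (b).

The first part of (c) follows from $C|y|\iota\pm y\in K$. The second is a form of Birkhoff's cone contraction [12]. Let $w$ be odd, let $x$ and $y$ be even, and suppose $w\pm y\in K$. An even function contributes nothing to the difference of the values at $1$ and $-1$. So by (b),
$$P_x(w\pm y)\ge c|P_xw|\,\iota\ge c'P_xw ,$$
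that is, $(1-c')P_xw\pm P_xy\in K$. Iterate, starting from $w=C|y|\iota$. ∎

Let $T$ be the Poisson($z$) Galton–Watson tree with root $o$, which is the local limit of the graph. Let $T_v$ be the subtree at $v$, and $T_{\le n}$ the first $n$ levels. For a function $W$ of the tree put
$$(\mathcal SW)(T)=\sum_{v\text{ child of }o}W(T_v).$$
Norms $\|\cdot\|_p$ refer to the law of $T$. We often use the Poisson (Mecke) formula: the mean of a sum over level $n$ equals $z^n$ times a mean on a path of $n+1$ vertices, each carrying an independent copy of $T$.

By Griffiths' inequality, the moments of $\sigma_o$ on $T_{\le n}$ increase with $n$ under free boundary conditions and decrease under plus boundary conditions. The limiting root laws are $\mu_{X^f}$ and $\mu_{X^+}$, where both fields solve
$$X=B\iota+\mathcal S\phi(X).\tag{6}$$
Since $\phi$ preserves order and $\phi\le\beta\iota$, we have $X^f\le X^+$. The two are therefore equal whenever their magnetizations agree. Solutions of (6) satisfy $|X|\le2|B|+2\beta\deg o$, so they are bounded in every $L^p$.

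For $B>0$ we have $X^f=X^+$, by the argument of [2]. Let $m_n(h)$ be the root magnetization on $T_{\le n}$ with field $h$ on level $n$ and field $B$ elsewhere. A plus boundary at level $n+1$ adds at each vertex of level $n$ a field equal to $\beta$ times its number of children. By GHS and Griffiths, this raises the mean magnetization by at most
$$\beta z\,\mathbb E\,m_n'(B)\le\frac{\beta z}B\,\mathbb E[m_n(B)-m_n(0)]\le\frac{\beta z}B\,\mathbb E[m_n(B)-m_{n-1}(B)]\longrightarrow0 .$$

Write $X_{\beta,B}=X^+$. Monotone limits commute, so $X_{\beta,0}=\lim_{B\downarrow0}X_{\beta,B}$. For the same reason the free zero-field solution $X^0_\beta$, which is even, is left-continuous in $\beta$. At any parameter point where $X^f=X^+$, the finite free and plus trees squeeze the moments of $\sigma_o$. Hence $X_{\beta,B}$ is continuous in every $L^p$ at such a point.

The same squeeze, applied to neighborhoods in the graph, gives
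$$M=\mathbb E\,\mu_X(\sigma),\qquad\mathcal E=\tfrac z2\,\mathbb E\langle\sigma\sigma'\rangle .$$
Here $(\sigma,\sigma')$ has weight $\exp[X(T)(s)+\beta ss'+X(T')(s')]$, and $T'$ is an independent copy of $T$. Integrating from $\beta=0$ shows that $\psi=\lim N^{-1}\mathbb E\log\mathcal Z_N$ exists and that $d\psi=\mathcal E\,d\beta+M\,dB$ for $B>0$. It also shows that $\psi(\beta,0)$ is an integral of $\mathcal E(\beta,0)$.

**Lemma 2.** *Let $p$ be a large integer, and let all functions below be nonnegative and in $L^p$. If $f\le\theta\mathcal Sf+h$, then $\|f\|_p\le C_p(\|f\|_1+\|h\|_p)$. If $f_{n+1}\le\theta\mathcal Sf_n+h_n$, then*
$$\sup_n\|f_n\|_p\le C_p\big(\|f_0\|_p+\sup_n\|f_n\|_1+\sup_n\|h_n\|_p\big).$$

*Proof.* The moment formula for a compound Poisson sum gives $\mathbb E(\mathcal Sf)^p\le z\|f\|_p^p+C_p\|f\|_{p-1}^p$. By interpolation, $\|f\|_{p-1}\le\xi\|f\|_p+C_\xi\|f\|_1$ for any $\xi>0$. So if $\theta z^{1/p}<1$, then $\theta\|\mathcal Sf\|_p\le\theta'\|f\|_p+C_p\|f\|_1$ for some $\theta'<1$. Both claims follow. ∎

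#### Step 2. The critical point

In the free zero-field state define
$$\Gamma_n=\mathbb E\sum_{|v|=n}\langle\sigma_o\sigma_v\rangle,\qquad\Gamma=\sum_n\Gamma_n,\qquad\beta_c=\sup\{\beta:\Gamma(\beta)<\infty\}.$$
On a finite tree, conditioning on $r_i=|\sigma_i|$ gives
$$\langle\sigma_u\sigma_v\rangle=\Big\langle r_ur_v\prod_{ij\in\text{path from }u\text{ to }v}\tanh(\beta r_ir_j)\Big\rangle.\tag{7}$$
The $r_i$ interact through the log-supermodular weights $\cosh(\beta r_ir_j)$. By FKG their law increases stochastically with $\beta$. The ratio $\tanh(\beta r)/\tanh\beta$ is also nondecreasing in $\beta$ for $0\le r\le1$. Hence $\Gamma_n/\tanh^n\beta$ is nondecreasing in $\beta$, and it is at most $z^n$.

The same conditioning and Griffiths' inequality give
$$\langle\sigma_u\sigma_v\rangle\ge\langle\sigma_u\sigma_w^2\sigma_v\rangle\ge\langle\sigma_u\sigma_w\rangle\langle\sigma_w\sigma_v\rangle .$$
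Cutting the path at an edge, we obtain $\Gamma_{n+m+1}\ge z\lambda\Gamma_n\Gamma_m$. Cutting it at every vertex, we obtain $\Gamma_n\ge(z\lambda)^n$ for $n\ge1$. Since $\lambda\to1$ as $\beta\to\infty$, the stated bounds on $\beta_c$ follow.

If $\Gamma<\infty$, supermultiplicativity forces $z\lambda\Gamma_n\le1$ for all $n$. By left-continuity this also holds at $\beta_c$. With the monotonicity above, we get
$$\sup_n\Gamma_n(\beta_c)<\infty,\qquad\Gamma(\beta)\le C/|t|\quad(t<0).\tag{8}$$
GHS gives $M\le B\Gamma$. So $M(\beta,0)=0$ and $X_{\beta,0}=X_\beta^0$ whenever $\Gamma(\beta)<\infty$.

Now put $X^c=X^0_{\beta_c}$ and $P=P_{X^c}$ at $\beta=\beta_c$. The linearization of (6) at $X^c$ is
$$LW=\mathcal S(PW).$$
We have $L^nW=\sum_{|v|=n}A_vW(T_v)$, where $A_v$ is the product of the kernels $P$ along the path to $v$. In particular $A_v\iota(s)=\langle\sigma_v\mid\sigma_o=s\rangle$.

The field $X^c$ is nondecreasing in $|s|$, so $|\sigma_o|=1$ with probability at least $2/(2S+1)$. Hence
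$$2\langle\sigma_o\sigma_v\rangle\le|A_v\iota|\le C\langle\sigma_o\sigma_v\rangle .$$
Let $v^-$ be the parent of $v$. By (7), $\langle\sigma_o\sigma_v\rangle\le\beta\langle\sigma_o\sigma_{v^-}\rangle$. Deleting $T_v$ changes the last correlation by a factor of at most $\cosh\beta$, and makes it independent of $T_v$. Lemma 1(c) therefore gives
$$\|L^nW\|_1\le C\Gamma_{n-1}\|W\|_1,\qquad\|L^nW\|_1\le C\kappa^n\|W\|_1\ \text{ for even }W.\tag{9}$$
So the powers of $L$ are bounded on $L^1$, and $1-L$ is invertible on even fields.

**Lemma 3.** $\Gamma(\beta_c)=\infty$.

*Proof.* Suppose not. Then $1-L$ is invertible on all of $L^1$ by (9). Moreover $X_{\beta,B}\to X^c$ in every $L^p$ as $(t,B)\to(0,0)$. The odd part $U$ of $X=X_{\beta,B}$ satisfies $|U|\le2B+\theta\mathcal S|U|$ and
$$U=B\iota+LU+O\big(\mathcal S[(|X-X^c|+|t|)\,|U|]\big).$$
Using Lemma 2,
$$\|U\|_1\le CB+o(1)\|U\|_2\le CB+o(1)(\|U\|_1+B).$$
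Thus $M\le C\|U\|_1\le CB$ near $(\beta_c,0)$. The magnetizations of the finite free trees obey the same bound. Differentiating them at $B=0$ gives $\Gamma(\beta)\le C$ for some $\beta>\beta_c$, a contradiction. ∎

#### Step 3. The critical mode

**Lemma 4.** *There are an odd field $Y$ with values in $K$, lying in every $L^p$, and a bounded functional $\ell$ on $L^1$, such that*
$$LY=Y,\qquad \ell L=\ell,\qquad \ell(Y)=\ell(\iota)=1 .$$
*They have the following properties.*

(a) *If $W_k$ is bounded in $L^2$ and $\|W_k-LW_k\|_1\to0$, then $\|W_k-\ell(W_k)Y\|_1\to0$.*

(b) *$L^nW\to\ell(W)Y$ in $L^1$ for every $W\in L^1$.*

*Proof.* By (9) and Lemma 2, the fields $L^n\iota$ are bounded in every $L^p$. For $r<1$ let $G_r=\sum_nr^nL^n\iota$, so that $G_r=\iota+rLG_r$. Lemma 3 gives $\|G_r\|_1\to\infty$ as $r\uparrow1$, and Lemma 2 gives $\|G_r\|_p\le C_p\|G_r\|_1$.

Let $Y$ be a weak $L^2$ limit point of $G_r/\|G_r\|_1$. It is odd, has values in $K$, lies in every $L^p$, and satisfies $LY=Y$. It is nonzero because the norm is linear on $K$.

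Using the two-spin law of Step 1 with $X=X^c$, define
$$\ell(W)=\mathbb E\,\mathrm{Cov}\big(W(T)(\sigma),\,Y(T')(\sigma')\big).$$
Consider three independent trees $T,T'',T'$ whose roots are joined in a path in this order. By the Poisson formula, $\ell(LW)$ is $z$ times the mean covariance of $W(T)$ and $Y(T')$, evaluated at the two end roots. Reading the path backwards, this equals $\ell(W)$ with $Y$ replaced by $LY$. So $\ell L=\ell$.

Conditioning on $\sigma$ and using Lemma 1(b) gives the first inequality below, and conditioning on $\sigma'$ gives the second. For $W$ with values in $K$,
$$\mathbb E[w|W|]\le\ell(W)\le C\,\mathbb E|PW|,\tag{10}$$
where $w(T)>0$ almost surely. We rescale $\ell$ and $Y$ to obtain the stated normalization.

Let $W^\pm$ be the positive and negative parts of $W$ in the lattice $V$, and put $[W]=W^++W^-$. Then
$$\ell([W])-\ell([LW])=2\,\ell(LW^+\wedge LW^-)\ge0.\tag{11}$$
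We claim that if $W_k$ is bounded in $L^2$, $\ell(W_k)=0$, and (11) tends to zero along $W_k$, then $\|W_k\|_1\to0$.

Suppose that $\ell(W_k^+)=\ell(W_k^-)\ge c$ along a subsequence. By (10) and the $L^2$ bound, each of the events $|PW_k^\pm|\ge c'$ has probability at least $c'$. So with probability bounded below, the root has exactly two children, the first satisfying the $+$ event and the second the $-$ event. On this event Lemma 1(b) gives $LW_k^+\wedge LW_k^-\ge c''\iota$. By (10), expression (11) stays bounded away from zero, a contradiction. Hence $\ell([W_k])\to0$. Then (10) and uniform integrability prove the claim.

For (a), apply the claim to $W_k-\ell(W_k)Y$. For (b) with $W$ bounded, apply it to $W_n=L^n(W-\ell(W)Y)$. This sequence is bounded in $L^2$ by Lemma 2, and (11) tends to zero because $\ell([W_n])$ is nonincreasing. The general case follows by density and (9). ∎

#### Step 4. The cubic coefficient is positive

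Let primes denote derivatives in $x$ and dots derivatives in $\beta$, all taken at $(\beta_c,X^c)$. Define the even fields
$$Z_a=(1-L)^{-1}\mathcal S\dot\phi,\qquad Z_b=\tfrac12(1-L)^{-1}\mathcal S\phi''(Y,Y).$$
They lie in every $L^p$, by Lemma 2 applied to the partial sums. Put
$$a_0=\ell\big(\mathcal S[\dot PY+\phi''(Z_a,Y)]\big),\qquad b_0=-\ell\big(\mathcal S[\phi''(Z_b,Y)+\tfrac16\phi'''(Y,Y,Y)]\big),$$
and $m_0=\mathbb E\,\mathrm{Cov}_{\mu_{X^c}}(\sigma,Y)>0$. By Lemma 4(b),
$$\Gamma_n(\beta_c)=\mathbb E\,\mathrm{Cov}_{\mu_{X^c}}(\sigma,L^n\iota)\to m_0 .$$
Hence $\inf_n\Gamma_n(\beta_c)>0$.

**Lemma 5.** $b_0>0$.

*Proof.* In the free critical state, apply a field $h$ to level $n$ only. Expand the root field as $X^c+hY_n+h^2Z_n+h^3R_n+\cdots$. Then $Y_n=L^n\iota$, $Z_0=R_0=0$, and
$$Z_{n+1}=LZ_n+\tfrac12\mathcal S\phi''(Y_n,Y_n),\qquad R_{n+1}=LR_n+\mathcal S[\phi''(Z_n,Y_n)+\tfrac16\phi'''(Y_n,Y_n,Y_n)].$$
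By (9) and Lemmas 2 and 4, $Y_n\to Y$ and $Z_n\to Z_b$ in every $L^p$, and $R_n/n\to-b_0Y$ in $L^1$. Differentiating $\langle\sigma_o\rangle$ three times in $h$ gives
$$\frac1n\,\mathbb E\sum_{|v_1|=|v_2|=|v_3|=n}u_4(o,v_1,v_2,v_3)\longrightarrow-6m_0b_0.\tag{12}$$

Every term is nonpositive by Lebowitz' inequality. We keep only the triples whose paths from $o$ all separate at one vertex $u$, on a level $1\le k<n$, where $u$ has at least $d$ further children.

Every message $\phi(x)$ entering $u$ is even and nondecreasing in $|s|$. Each child contributes $\log\mu_{X^c}(\cosh\beta s\sigma)$, which is larger at $|s|=1$ than at any other point of $\Omega$ by at least $c$. We can therefore fix $d$ so that $|\sigma_u|=1$ with probability at least $0.9$.

Put $v_0=o$ and $f_i(s)=\langle\sigma_{v_i}\mid\sigma_u=s\rangle$. These functions are odd and nondecreasing, and $f_i(1)\ge\langle\sigma_u\sigma_{v_i}\rangle$. Given $\sigma_u$, the four spins are independent. Hence
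$$u_4=\langle f_0f_1f_2f_3\rangle-\sum_{\text{3 pairings}}\langle f_if_j\rangle\langle f_kf_l\rangle\le(1-3\cdot0.9^2)\prod_if_i(1)\le-\prod_i\langle\sigma_u\sigma_{v_i}\rangle .$$
As in Step 2, $\langle\sigma_u\sigma_{v_i}\rangle$ is at least $\lambda$ times the correlation along the rest of the path, computed in that branch of $T\setminus u$ alone. By the Poisson formula, level $k$ contributes at most $-c\,\Gamma_{k-1}\Gamma_{n-k-1}^3\le-c'$ to the sum in (12). Summing over $k$ gives $b_0>0$. ∎

#### Step 5. The equation of state

We carry out a Lyapunov–Schmidt reduction for the difference of two solutions, since this also controls derivatives. For a solution of (6) with $B$ of either sign, write $X=X^c+U+Q$ with $U$ odd and $Q$ even. Set
$$\varepsilon=\ell(U),\qquad\eta=\|U\|_1+\|Q\|_1^{1/2}+|t|^{1/2}+|B|^{1/3}.$$
For two solutions, let $\Delta$ denote their difference, let $\eta\le1$ be the larger of their two values, and put
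$$\delta=\|\Delta U\|_1+\frac{\|\Delta Q\|_1+|\Delta t|}{\eta}+\frac{|\Delta B|}{\eta^2}.$$
When one of the two is $X^c$, we have $\delta\le C\eta$. In this step $o(\cdot)$ refers to $\eta\to0$, uniformly over pairs of solutions.

*Moment bounds.* Equation (6) gives $|\Delta X|\le\theta\mathcal S|\Delta X|+2|\Delta B|+C|\Delta t|\deg o$. By Lemma 2, $\|\Delta U\|_p\le C_p\delta$, and so $\|U\|_p\le C_p\eta$.

The even part of $\phi(X^c+U+Q)$ is an even function of $U$. Hence, indexing the two solutions by 1 and 2,
$$|\Delta Q|\le\theta\mathcal S|\Delta Q|+C\mathcal S\big[|\Delta t|+(|U_1|+|U_2|)|\Delta U|\big].$$
Lemma 2 gives $\|\Delta Q\|_p\le C_p\eta\delta$, and so $\|Q\|_p\le C_p\eta^2$.

*Expansion.* Taylor's formula and parity split (6) into
$$Q=LQ+\mathcal S\big[t\dot\phi+\tfrac12\phi''(U,U)+\rho_{\rm e}\big],\tag{13}$$
$$U=LU+B\iota+\mathcal S\big[t\dot PU+\phi''(Q,U)+\tfrac16\phi'''(U,U,U)+\rho_{\rm o}\big].\tag{14}$$
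Put $\omega=|U|+|Q|^{1/2}+|t|^{1/2}$. The derivatives of $\rho_{\rm e}$ are $O(\omega^3)$ in $U$ and $O(\omega^2)$ in $(Q,t)$. Those of $\rho_{\rm o}$ are $O(\omega^4)$ and $O(\omega^3)$ respectively. These bounds hold for large $\omega$ too, because the derivatives of $\phi$ are bounded. By Hölder's inequality, $\Delta\rho_{\rm e}=O(\eta^3\delta)$ and $\Delta\rho_{\rm o}=O(\eta^4\delta)$ in $L^1$.

Equation (14) now gives $\|(1-L)\Delta U\|_1\le C\eta^2\delta$. Lemma 4(a), applied to $\Delta U/\delta$, yields
$$\Delta U=\Delta\varepsilon\,Y+o(\delta).$$
In particular $U=\varepsilon Y+o(\eta)$. Inserting both into (13) and using (9),
$$\Delta Q=\Delta t\,Z_a+\Delta(\varepsilon^2)Z_b+o(\eta\delta).$$
These estimates hold in $L^1$, and by interpolation in every $L^p$. Applying $\ell$ to (14) cancels $U-LU$ and leaves
$$\Delta B=b_0\Delta(\varepsilon^3)-a_0\Delta(t\varepsilon)+o(\eta^2\delta).$$

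The last three displays show that $\delta\asymp|\Delta\varepsilon|+|\Delta t|/\eta$ for small $\eta$. Taking $X^c$ as one solution, they also show that $\eta\asymp|\varepsilon|+|t|^{1/2}$ for each solution. Expanding $M=\mathbb E\mu_X(\sigma)$ gives $\Delta M=m_0\Delta\varepsilon+o(\delta)$. With $a=a_0/m_0$ and $b=b_0/m_0^3>0$, we obtain
$$\Delta B=b\Delta(M^3)-a\Delta(tM)+o(\eta^2\delta),\qquad\delta\asymp|\Delta M|+\frac{|\Delta t|}\eta,\qquad\eta\asymp\max(|M|+|t|^{1/2}).\tag{15}$$
Applied to a solution and its reflection, (15) gives (1), with the error understood as $\eta\to0$.

*The physical solution is small.* Since $b>0$, there is $\eta_0>0$ such that
$$\eta\le\eta_0\quad\Longrightarrow\quad\eta\le C(|t|^{1/2}+|B|^{1/3}).$$
So for small $r$, the value of $\eta$ for $X_{\beta,B}$ never equals $\eta_0$ on the connected set $\{|t|<r,\ 0<B<r\}$. It is continuous on this set. It is less than $\eta_0$ somewhere, because $X_{\beta,B}\to X^c$ when first $B\downarrow0$ and then $\beta\uparrow\beta_c$.

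Thus $\eta\le C(|t|^{1/2}+B^{1/3})$ throughout the set, and also at $B=0$. This proves (1) and continuity at $(\beta_c,0)$.

*Exponents.* For small $t<0$, let $B\downarrow0$ in (1). Since $B/M\ge1/\Gamma\ge c|t|$ by (8), we get $a>0$.

For small $t>0$ and $B>0$, (1) forces $M^2\ge ct$. So $M(\beta,0)>0$, and by monotonicity this holds for all $\beta>\beta_c$. The first two relations in (2) now follow from (1).

The derivative $\chi$ exists by concavity. Applying (15) to $(\beta,B)$ and $(\beta,0)$ and letting $B\downarrow0$ gives $1/\chi=3bM(\beta,0)^2-at+o(|t|)$. This completes part 2.

*Specific heat.* $\mathcal E$ is the mean of a smooth function of $(\beta,X(T),X(T'))$ that has bounded derivatives and is invariant under joint reflection. So for some constants $c_0$ and $c_1$,
$$\Delta\mathcal E=c_0\Delta t+c_1\Delta(M^2)+o(\eta\delta).\tag{16}$$
Rescale $(t,B,M)$ by $(r^2,r^3,r)$ and let $r\to0$. Since $\mathcal E\,d\beta+M\,dB$ is exact, the limiting form $(c_0t+c_1M^2)\,dt+M\,dB$ is closed on $B>0$, where now $B=bM^3-atM$. This equation gives $\partial_tM=aM\partial_BM$, and hence $c_1=a/2$.

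For two zero-field points with $t<0$ we have $M=0$, so (16) gives the slope $c_0+o(1)$. For two points with $t_1>t_2>0$, we have $at_i\sim bM_i^2$ and $\eta\asymp M_1$. Then (15) becomes
$$bM_1\Delta(M^2)=aM_1\Delta t+o(\eta^2\delta).$$
Hence $\delta\asymp|\Delta t|/\eta$ and $\Delta(M^2)\sim(a/b)\Delta t$. Substituting in (16) proves part 3.

#### Step 6. No jump at any other temperature

Continuity for $\beta<\beta_c$ follows from $X^f=X^+$. Let $\beta\in[\beta_1,\beta_2]\subset(\beta_c,\infty)$, and put
$$\mathcal K(B)=\mathbb E\sum_v\mathrm{Cov}(\sigma_o,\sigma_v).$$
By GHS and Fatou's lemma, $\mathcal K(B)\le1/B$. We derive a differential inequality in the spirit of Aizenman and Fernández [13], starting from the bound
$$-\mathbb E\sum_{v_1,v_2}u_3(o,v_1,v_2)\ge c\,\mathcal K(B)^3,\qquad0<B\le1.\tag{17}$$

By GHS we may discard terms. Keep those in which the two paths from $v_0=o$ separate at a vertex $u\notin\{v_0,v_1,v_2\}$. Require also that $u$ has exactly $d$ further children, each with $\mu_X(\sigma)\ge M(\beta_1,0)/2$. For fixed $d$ this requirement has probability bounded below.

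All moments of $\mu_X$ are nonnegative. So each such child satisfies $e^{\phi(X)(1)}-e^{\phi(X)(s)}\ge\beta(1-s)\mu_X(\sigma)$. The probability $q$ that $\sigma_u\ne1$ therefore obeys $c(d)\le q\le Ce^{-cd}$.

Let $g_i(s)=\langle\sigma_{v_i}\mid\sigma_u=1\rangle-\langle\sigma_{v_i}\mid\sigma_u=s\rangle$. Let $k_i$ be the covariance of $\sigma_{v_i}$ with the neighbor of $u$ in its branch, computed in that branch alone. Lemma 1(b) gives $ck_i\le g_i(s)\le Ck_i$ for $s\ne1$. Now $-u_3$ is the third joint cumulant of $g_0,g_1,g_2$, so
$$-u_3\ge(cq-Cq^2)\,k_0k_1k_2 .$$
Fix $d$ large and apply the Poisson formula to the three independent branches. This proves (17).

Differentiate the covariances on finite trees and use Fatou's lemma. For $h<B$ we get
$$\mathcal K(h)\ge\mathcal K(B)+c\int_h^B\mathcal K^3=:I(h).$$
Then $(I^{-2})'\ge2c$, so $\mathcal K(B)\le CB^{-1/2}$.

Raising the field from $B$ to $2B$ on $T_{\le n}$, using GHS, and letting $n\to\infty$ gives $M(\beta,2B)-M(\beta,B)\le B\,\mathcal K(B)$. Summing over dyadic scales,
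$$M(\beta,B)-M(\beta,0)\le C\sqrt B\qquad\text{uniformly on }[\beta_1,\beta_2].$$

We have $X_{\beta,0}\le X_{\beta,B}$. When $\deg o$ is bounded, the difference of the root magnetizations is at least a constant times $|X_{\beta,B}-X_{\beta,0}|$. Hence $X_{\beta,B}\to X_{\beta,0}$ in $L^1$, uniformly in $\beta$. So $X_{\beta,0}$ is continuous in $\beta$, and with it $M$ and $\mathcal E$. This completes part 1.

Finally, changing one edge changes $\log\mathcal Z_N$ by at most $\beta$. By the Efron–Stein inequality, $N^{-1}\log\mathcal Z_N\to\psi(\beta,0)$ in probability, and by convexity the convergence is locally uniform. Part 1 makes $\psi(\cdot,0)$ differentiable. Chernoff's bound then shows that, at $\beta_N$, the variable $e_N$ concentrates at $-\mathcal E(\beta,0)\le-z\lambda/2<0$. Since $|e_N|$ is at most the number of edges divided by $N$, we get $\langle e_N^4\rangle/\langle e_N^2\rangle^2\to1$ in probability. This proves part 4. ∎

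## Conclusion

The spin 1 Ising model has a continuous mean-field transition on both kinds of ER graph. It occurs for $z>z_1\approx1.70$ on directed graphs and for $z>1$ on undirected graphs. On undirected graphs the same holds for every spin, there is no latent heat at any temperature, and the energetic Binder cumulant tends to $2/3$.

The mean-field behavior observed in [1] for $S=1/2$ thus extends to $S=1$. The first-order signatures reported there for $z=4$ and $9$ do not describe the infinite-size limit of the models defined above. We have not treated directed graphs with $S\ge3/2$, or the growth of the magnetization reversal time with $N$.
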